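\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\Lower}{\dim_{\mathrm{L}}}
\newcommand{\UBox}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On microsets of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser, Howroyd, K\"aenm\"aki and Yu proved that the lower dimension of a
compact set in $\R^d$ is the least Hausdorff dimension, and also the least
upper box dimension, of its microsets. We give a short self-contained proof.
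The extremal microset is found by magnifying balls in which a finite net has
the smallest possible density. No trees, systems of cubes or limits of measures
are needed. The argument also gives the refinement of Balka, Orgov\'anyi and
Rutar that the microset can be chosen with finite packing pre-measure in its
dimension.
\end{abstract}

\maketitle

\section{Introduction}

A microset of a compact set is a limit of magnified pieces of that set.
Furstenberg \cite{Fu} used these limits to study fine structure, and it follows
from his work that the largest Hausdorff dimension of a microset is the Assouad
dimension of the original set; see \cite[Proposition 5.7]{KOR} and
\cite[Chapter 5]{Fr}. The opposite extreme was identified by Fraser, Howroyd,
K\"aenm\"aki and Yu \cite[Theorem 1.1]{FHKY}. The purpose of this paper is to
give a simpler proof of their theorem.

\begin{thm}[Fraser--Howroyd--K\"aenm\"aki--Yu]\label{main}
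If $F\subset\R^d$ is non-empty and compact, then
\[
\Lower F=\min_{E\in\G_F}\Haus E=\min_{E\in\G_F}\UBox E,
\]
and both minima are attained.
\end{thm}

The gallery $\G_F$ and the lower, Hausdorff and upper box dimensions are
defined in Section \ref{prelim}. The difficult part of the theorem is to find a
microset which is small at every scale, since the definition of the lower
dimension only provides balls in which $F$ is small at a single scale. We
obtain such a microset in the following form.

\begin{thm}\label{packing}
Let $F\subset\R^d$ be non-empty and compact, and let $s=\Lower F$. There is
$E\in\G_F$, with scaling sequence tending to infinity, such that
\[
\sum_i r_i^s\le d^{s/2}
\]
for every finite family of pairwise disjoint closed balls $B(z_i,r_i)$ with
$z_i\in E$ and $0<r_i\le 1/2$.
\end{thm}

Two further known results can be read off from this estimate. The first is due
to Balka, Orgov\'anyi and Rutar \cite{BOR} and answers
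\cite[Question 7.3]{FHKY}. The second is \cite[Theorem 1.4]{FHKY}.

\begin{cor}\label{small}
Let $F\subset\R^d$ be non-empty and compact, and let $s=\Lower F$.
\begin{enumerate}
\item Some $E\in\G_F$ has finite $s$-dimensional packing pre-measure and finite
$s$-dimensional Hausdorff measure.
\item The gallery $\G_F$ contains a singleton if and only if $s=0$.
\end{enumerate}
\end{cor}

We know of two earlier approaches to Theorem \ref{main}, and both go through
trees. In \cite{FHKY} the set is coded by a dyadic tree, with a special rule
for endpoints. A weighting argument passes from local to global growth of
trees, and the microset comes from limits of trees and a diagonal argument. The
closest work to ours is \cite[Section 3]{BOR}. There the set is coded by
generalised cubes of David--Christ type, and its lower dimension is compared
with that of the resulting tree. One then repeatedly passes to a subcube
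holding too small a share of the leaves, takes a weak-$*$ limit of counting
measures, and applies a dual Frostman lemma. This descent is dual to an argument
of Furstenberg; see \cite[Lemma 2.4.4]{BP}.

We keep from \cite{BOR} the idea of comparing counts at one fine scale, but we
replace the descent by a single minimisation over balls centred on $F$. The
balls need not be nested, so no coding is required. The minimising ball
satisfies an inequality involving only radii, which passes directly to the
Hausdorff limit. The construction consists of Lemma \ref{ball} and one
convergent subsequence, and it is the same in every dimension $d$. The opposite
device, \emph{maximising} a density over balls to obtain a Frostman condition,
is a familiar one in geometric measure theory; see \cite{CFLQX} for a recent
instance.

\section{Preliminaries}\label{prelim}

\subsection{Dimensions}
Throughout, $F\subset\R^d$ is non-empty and compact. We write $B(x,r)$ for
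closed and $U(x,r)$ for open Euclidean balls. A set is \emph{$r$-separated} if
its distinct points are at distance at least $r$ from each other. For a bounded
set $A$, let $M_r(A)$ be the largest cardinality of an $r$-separated subset of
$A$.

The \emph{upper box dimension} of $F$ is
\[
\UBox F=\limsup_{r\to0}\frac{\log M_r(F)}{-\log r}.
\]
The \emph{lower dimension} $\Lower F\in[0,d]$ is the supremum of those $t\ge0$
for which there is $C>0$ such that
\begin{equation}\label{lowerdef}
M_r(F\cap B(x,R))\ge C(R/r)^t\qquad\text{for all $x\in F$ and $0<r<R<1$.}
\end{equation}
In \cite{FHKY} these definitions use the least number $N_r(A)$ of cubes of side
$r$ which cover $A$. This gives the same dimensions, because
$2^{-d}N_r(A)\le M_r(A)\le(2d)^dN_r(A)$.

The Hausdorff measure $\mathcal H^t(F)$ is the limit, as $\eta\to0$, of the
infimum of $\sum_V(\diam V)^t$ over countable covers of $F$ by sets of diameter
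less than $\eta$. For compact sets it is enough to use finite open covers. The
\emph{Hausdorff dimension} is $\Haus F=\inf\{t\ge 0:\mathcal H^t(F)=0\}$, and
$\Haus F\le\UBox F$; see \cite{Fa} for these elementary facts. The
\emph{packing pre-measure} $\mathcal P_0^t(F)$, which is not needed for Theorem
\ref{main}, is the limit, as $\eta\to0$, of the supremum of $\sum_i(2r_i)^t$
over finite disjoint families of balls $B(z_i,r_i)$ with $z_i\in F$ and
$0<r_i\le\eta$.

\subsection{Microsets and galleries}
Let $X=[0,1]^d$. The non-empty compact subsets of $X$ form a compact space
under the Hausdorff metric. If $D_n\to E$ in this space, then each point of $E$
is a limit of points $z_n\in D_n$, and each open set containing $E$ contains
$D_n$ for all large $n$. The following terminology is that of \cite{FHKY}.

\begin{defn}
Let $T_n(y)=\lambda_ny+v_n$, where $\lambda_n\ge1$ and $v_n\in\R^d$. If the sets
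$T_n(F)\cap X$ converge to a compact set $E$ in the Hausdorff metric, then $E$
is a \emph{microset} of $F$ with \emph{scaling sequence} $(\lambda_n)$. The
\emph{gallery} $\G_F$ consists of the microsets of $F$ which meet $(0,1)^d$.
\end{defn}

We first deal with the easier half of Theorem \ref{main}, which is
\cite[Proposition 2.3]{FHKY}. The estimate \eqref{content} below is known; in
\cite[Lemma 2.2]{KLV} it is deduced from a Cantor set construction of
Lehrb\"ack. We prove it by induction on the size of the cover. The passage to
the limit is the usual upper semicontinuity of Hausdorff content, used for
tangents in \cite{KR}.

\begin{prop}\label{easy}
Every $E\in\G_F$ satisfies $\Haus E\ge\Lower F$.
\end{prop}

\begin{proof}
It suffices to show that $\mathcal H^t(E)>0$ whenever $0<t<\Lower F$. Since
\eqref{lowerdef} holds with some exponent larger than $t$, we can fix
$\delta\in(0,1/6)$ so small that
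\[
M_{3\delta R}(F\cap B(x,R/2))\ge\delta^{-t}
\qquad\text{for all $x\in F$ and $0<R<1$.}
\]
Each such ball $B(x,R)$ therefore contains $m\ge\delta^{-t}>1$ closed balls
$B_1,\dots,B_m$ of radius $\delta R$, centred on $F$ and at distance at least
$\delta R$ from each other.

We claim that every finite cover $\V$ of $F\cap B(x,R)$ satisfies
\begin{equation}\label{content}
\sum_{V\in\V}(\diam V)^t\ge(\delta R)^t.
\end{equation}
We use induction on $\#\V$, for all $x\in F$ and $0<R<1$ at once. The claim is
clear if some $V\in\V$ has diameter at least $\delta R$, as must happen when
$\#\V=1$. Otherwise the families $\V_j=\{V\in\V:V\cap B_j\ne\emptyset\}$ are
pairwise disjoint. They are non-empty and $m\ge2$, so each is smaller than
$\V$. As $\V_j$ covers $F\cap B_j$, the inductive hypothesis bounds the sum in
\eqref{content} from below by $m(\delta^2R)^t\ge(\delta R)^t$. This proves the
claim.

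Now let $E$ be the limit of $D_n=T_n(F)\cap X$, and choose $z\in E$ and
$0<\rho<1$ with $B(z,2\rho)\subset X$. Let $\V$ be a finite open cover of $E$.
For large $n$, it also covers $D_n$, and there is $x\in F$ with
$|T_n(x)-z|\le\rho$. Then $T_n$ maps $F\cap B(x,\rho/\lambda_n)$ into $D_n$.
Applying \eqref{content} to the sets $T_n^{-1}(V)$ with $R=\rho/\lambda_n$ gives
$\sum_{V\in\V}(\diam V)^t\ge(\delta\rho)^t$. Hence
$\mathcal H^t(E)\ge(\delta\rho)^t>0$.
\end{proof}

\section{Balls of least density}

The next lemma turns smallness at one scale into smallness over a long range of
scales. Roughly speaking, if a finite set is least dense in a certain ball, then
every smaller ball inside it takes at least its share of the points, and so few
such balls can be disjoint.

\begin{lma}\label{ball}
Let $t>\Lower F$ and $0<\varepsilon<1$. There are $x\in F$ and
$0<R\le\varepsilon$ such that
\[
\sum_i r_i^t\le R^t
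\]
for every finite family of pairwise disjoint balls $U(y_i,r_i)\subset U(x,R)$
with $y_i\in F$ and $\varepsilon R\le r_i\le R$.
\end{lma}

\begin{proof}
Since \eqref{lowerdef} fails for $C=\varepsilon^{2t}$, there are $x_0\in F$ and
$0<r<R_0<1$ with
\begin{equation}\label{sparse}
1\le M_r(F\cap B(x_0,R_0))<\varepsilon^{2t}(R_0/r)^t.
\end{equation}
In particular, $r<\varepsilon R_0<\varepsilon$. Let $P$ be a maximal
$r$-separated subset of $F$. It is finite, and by maximality it meets $U(y,r)$
for every $y\in F$. Consider the density
\[
\Theta(y,\rho)=\frac{\#(P\cap U(y,\rho))}{\rho^t},
\qquad (y,\rho)\in F\times[r,\varepsilon].
\]
The balls are open, so $\Theta$ is lower semicontinuous. Its domain is compact,
so it attains its minimum at some $(x,R)$. By \eqref{sparse},
\[
\frac1{R^t}\le\Theta(x,R)\le\Theta(x_0,\varepsilon R_0)
\le\frac{M_r(F\cap B(x_0,R_0))}{(\varepsilon R_0)^t}<\frac{\varepsilon^t}{r^t},
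\]
and hence $r<\varepsilon R$. For a family as in the statement, every pair
$(y_i,r_i)$ thus lies in the domain of $\Theta$. Minimality and disjointness give
\[
\Theta(x,R)\sum_i r_i^t\le\sum_i\#(P\cap U(y_i,r_i))
\le\#(P\cap U(x,R))=\Theta(x,R)R^t,
\]
and we divide by $\Theta(x,R)>0$.
\end{proof}

\section{Microsets attaining the lower dimension}

We now magnify the balls given by Lemma \ref{ball}. We make them somewhat larger
than $X$, so that the lemma also controls the limit set on the boundary of $X$.

\begin{proof}[Proof of Theorem \ref{packing}]
For $n\ge2$, let $x_n$ and $R_n$ be given by Lemma \ref{ball} with $t=s+1/n$ and
$\varepsilon=1/n$. Let $c$ be the centre of $X$ and put
\[
T_n(y)=c+\frac{\sqrt d}{R_n}(y-x_n),\qquad D_n=T_n(F)\cap X.
\]
The map $T_n$ has ratio at least $n$ and sends $U(x_n,R_n)$ onto $U(c,\sqrt d)$.
Each $D_n$ contains $c$. Along a subsequence, to which we restrict $n$ from now
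on, $D_n$ converges to a compact set $E$. Then $c\in E$, and so $E\in\G_F$.

Let $B(z_i,r_i)$ be finitely many pairwise disjoint closed balls with $z_i\in E$
and $0<r_i\le1/2$. Choose $z_{i,n}\in D_n$ with $z_{i,n}\to z_i$. The balls
$U(z_{i,n},r_i)$ lie in $U(c,\sqrt d)$, since $|z_{i,n}-c|\le\sqrt d/2$. For
large $n$ they are pairwise disjoint, since $|z_i-z_j|>r_i+r_j$ for $i\ne j$, and
their radii are at least $\sqrt d/n$. Their preimages under $T_n$ are centred on
$F$ and have radii $r_iR_n/\sqrt d\in[R_n/n,R_n]$, so Lemma \ref{ball} gives
\[
\sum_i\bigl(r_i/\sqrt d\,\bigr)^{s+1/n}\le1.
\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=\Lower F$. By Proposition \ref{easy}, we have $s\le\Haus E\le\UBox E$ for
every $E\in\G_F$. Now take $E$ from Theorem \ref{packing}. Closed balls of
radius $r/3$ about the points of an $r$-separated set are disjoint, so
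\begin{equation}\label{count}
M_r(E)\le\bigl(3\sqrt d/r\bigr)^s\qquad\text{for all $0<r<1$.}
\end{equation}
Hence $\UBox E\le s$, and $E$ attains both minima.
\end{proof}

\section{Small microsets}

No power of $r$ is lost in the estimates above, so they also give information at
the critical exponent.

\begin{proof}[Proof of Corollary \ref{small}]
The set $E$ of Theorem \ref{packing} satisfies
$\mathcal P_0^s(E)\le(2\sqrt d)^s$. It can be covered by $M_r(E)$ balls of radius
$r$, so \eqref{count} also gives $\mathcal H^s(E)\le(6\sqrt d)^s$. This proves
(1). If $s=0$, then \eqref{count} says that $M_r(E)\le1$ for all $0<r<1$, so $E$
is a singleton. Conversely, a singleton in $\G_F$ forces $s=0$ by Proposition
\ref{easy}. This proves (2).
\end{proof}

\section{Further remarks}

\subsection{The constant in the packing estimate}
In \cite{BOR} the microsets are limits of sets $\lambda_n(F-x_n)\cap B(0,1)$
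with $x_n\in F$, and the bound obtained, with $\lambda_n\to\infty$, is
$\mathcal P_0^s(E)\le257^s$. The proof of Theorem \ref{packing} applies equally
to this convention. Fix $a>1$, take $T_n(y)=a(y-x_n)/R_n$ and
$D_n=T_n(F)\cap B(0,1)$, and consider radii $r_i\le a-1$. The ball $U(0,a)$ then
takes the place of $U(c,\sqrt d)$, and the limit set satisfies
\[
\mathcal P_0^s(E)\le(2a)^s.
\]
The number $2$ cannot be lowered in general. If $F$ is a circle in the plane,
then $s=1$, and every such limit with $\lambda_n\to\infty$ is a segment of
length $2$.

\subsection{Other dimensions in a gallery}
We have only considered the least element of $\{\Haus E:E\in\G_F\}$. Which sets
of dimensions can occur is a separate question, for which we refer to
\cite[Theorem 1.3]{FHKY} and to its extension to analytic sets by Balka, Elekes
and Kiss \cite{BEK}.

\end{document}
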